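\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\thm}[1]{\bigskip\noindent{\bf Theorem #1.}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{3cm}
\centerline{\Large\bf Do Colliding Bubbles Remember the Beginning?}
\bigskip
\centerline{\Large\bf And What Do They Remember?}
\vspace{2.5cm}

\begin{abstract}
Susskind has argued that an eternally inflating multiverse is effectively
past-eternal. His argument concerns the mean abundances of vacua on a tree, where
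bubbles cannot collide. I prove a stronger statement in continuous de Sitter space,
for bubbles with light-like walls and any local collision rule, to all orders in the
nucleation rates. The full distribution of a late observer's data converges
exponentially to a past-eternal distribution that is independent of the initial
condition. No limit on the observer's resolution is needed, and the result holds for
the frequencies in a single multiverse.

The limit always has a rest frame, even without terminal vacua. Collisions can also
break the conformal symmetry of the future boundary, although there are no terminals
and the nucleation rates obey detailed balance.
\end{abstract}
\end{titlepage}

\tableofcontents

\section{The Argument for an Eternal Past, with Collisions}

In \cite{S1,S2} Susskind answered the claim of Mithani and Vilenkin \cite{MV} that the
universe had a beginning. His answer has two parts. Almost all observers live at late
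times, and at late times the abundances of vacua are fixed by the dominant eigenvector
of a rate equation \cite{GSVW}, whatever the initial vacuum was. He worked in the tree
model of \cite{tree}, which has no bubble collisions. Yet it is through collisions that
late observers are known to learn something about the initial surface, as Garriga,
Guth and Vilenkin showed \cite{GGV}. For the continuum, \cite{S2} appeals to redshift
and to the finite resolution of detectors.

In a model defined below, I will prove the following.

\bigskip
{\it Let bubbles nucleate, nest and collide in de Sitter space. Take an event on a late
observer's worldline, $s$ e-folds after the beginning, and give her perfect knowledge of
its entire future light cone. Up to an error of order $e^{-\delta s}$, her data have the
statistics of one past-eternal multiverse, which does not depend on how or when
inflation began. That multiverse has a rest frame, with or without terminals.}
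\bigskip

The closest earlier results are these. Salem \cite{Salem} added collision terms to the
coarse-grained rate equation for volume fractions. For a single false vacuum, the limit
of an infinitely remote initial surface was studied in \cite{AG,GGV}. Freivogel and
Kleban \cite{FK} solved a continuum model of identical vacua whose bubbles simply
superpose, and left interacting bubbles as an open problem. Here the rates may differ
from vacuum to vacuum, the collision rule is general, and no coarse-graining or
expansion is used. The conclusion covers all observables at once.

The spacetime is de Sitter space in flat slicing,
\be
ds^2=\frac{-dz^2+dx^2}{z^2},\qquad z=e^{-u},\quad x\in\mathbb{R}^3 .
\ee
The point $p=(u,x)$ is in the past of $p'$ if $|x-x'|\le z-z'$. As on the tree, the
causal structure is fixed, and volumes and rates are measured in Hubble units. The
model has four ingredients.

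\begin{itemize}
\item {\it The landscape.} There are finitely many vacua, or colors. The rate from $n$
to $m\ne n$ is $\gamma_{mn}$, and $\Gamma_n=\sum_m\gamma_{mn}$. Colors with
$\Gamma_n=0$ are terminal. The other $N\ge2$ are de Sitter colors, and each of them can
be reached from every other. Detailed balance is not assumed. I do assume
\be
\rho\equiv\max_n\Gamma_n\le 1/50 ,
\ee
which semiclassical rates satisfy by an enormous margin.

\item {\it Nucleation.} In the region $u>0$, {\it attempts} occur as a Poisson process of
density $3\rho/4\pi$ per unit four-volume. An attempt that finds color $n$ becomes a
bubble of color $m$ with probability $\gamma_{mn}/\rho$, and is otherwise discarded.
Each attempt carries its own random number for this decision. A bubble's wall is the
future light cone of its nucleation point.

\item {\it The beginning.} This is any background color $n_0$, together with any finite
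set of {\it primordial} bubbles nucleated at $u\le0$.

\item {\it Collisions.} The color at $p$ is $c(p)=F(n_0;\B)$, where $\B$ is the set of
bubbles in the past of $p$. The rule $F$ is any measurable function of their colors and
nucleation points with three properties.
(i) $F(n;\emptyset)=n$, and a single bubble in a de Sitter vacuum has its own color.
(ii) $F$ is invariant under translations of $x$ and dilations of $(z,x)$.
(iii) If some point has all of $\B_1$ in its past and all of $\B_2$ in its future, then
\be
F(n;\B_1\cup\B_2)=F\big(F(n;\B_1);\B_2\big).
\label{local}
\ee
\end{itemize}

Every point has finitely many attempts in its past, so the coloring is well defined.
Property (iii) is locality: a region that no old wall enters knows its history only
through its color. One allowed rule takes the bubbles of $\B$ that have no other member
of $\B$ in their future, and lets the one of lowest vacuum energy win. Another adds up
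the jumps in field space, as in \cite{FK}. Rules that produce a new vacuum in the overlap,
like the classical transitions of \cite{EGHL}, are also allowed.

I call a point {\it alive} if its color is de Sitter.

\section{The Causal Patch as a Queue}

Consider the worldline $o(t)=(t,0)$ and its causal patch $|x|<z$. To each point assign
\be
a=-\log(z+|x|),\qquad\text{and, inside the patch,}\qquad v=-\log(z-|x|).
\ee
A point of the patch is in the future of $o(t)$ for $t\le a$, in its past for $t\ge v$,
and spacelike to it in between. Think of a bubble as a customer who arrives at time $a$
and leaves at time $v$.

With $r=x/z$ the volume element is $da\,d^3r$, and $r$ ranges over the unit ball. Also
$a\le u$, so the initial surface has no effect on attempts with $a>0$. These attempts
therefore arrive at rate $\rho$, with independent durations
\be
\ell=v-a=\log\frac{1+|r|}{1-|r|},\qquad \Pr(\ell\le t)=\tanh^3\frac t2 .
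\ee
This is exactly an infinite-server queue \cite{Takacs}. Direct integration gives
\be
\E\,\ell=1+2\log2,\qquad \mu\equiv\E\,e^{\ell/2}=2+\frac{3\pi}4<4.36 .
\ee
The patch contains its own past, and $a$ increases along causal curves. The fate of an
attempt thus depends only on earlier arrivals.

Let $R_t$ be the largest value of $v-t$ among the bubbles of the patch with
$a\le t<v$, or zero if there are none. Call $t$ {\it quiet} if $R_t=0$. At a quiet time
every bubble in the patch is in the past or the future of $o(t)$, so (\ref{local})
applies.\footnote{Quiet times play the role of the ``posts'' of causal set cosmology
\cite{posts}.} The bubbles that arrive between two quiet stretches form a {\it cluster}.
All collisions in the patch occur among members of the same cluster.

Define the state $X_t$ to be the color at the latest quiet time, together with the
bubbles of the current cluster that have arrived so far, rescaled by $e^t$. A quiet state
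is just a color. By (ii) and (iii), from the first quiet time onward $X_t$ is a
time-homogeneous strong Markov process, and it determines $c(o(t))$. Quiet terminal
states are absorbing.

Clusters are short. Put $V(X_t)=e^{R_t/2}$ and $\theta=2/5$. Start at time $0$ in any
state $\xi$, and let $B$ be the time until the next quiet moment. Then
\be
\E_\xi\, e^{\theta B}\le V(\xi),\qquad
\E_\xi[V(X_t);\,t<B]\le V(\xi)\,e^{-\theta t}.
\label{tail}
\ee
To see this, let $\Lambda_t$ be the sum of the durations of all attempts arriving in
$(0,t]$. For $t\le B$ we have $R_t\le R_0-t+\Lambda_t$. Since $\rho(\mu-1)<\frac12-\theta$,
\[
e^{\theta t}V(X_t)\le V(\xi)\exp\big(\Lambda_t/2-\rho(\mu-1)t\big).
\]
The exponential on the right is a martingale of mean one. Stopping it at $\min(t,B)$
gives (\ref{tail}). The argument works equally well while primordial bubbles are still
present.

Write $\langle\cdot\rangle_n$ for the average over a cluster that has just been started by
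a nucleation in the quiet color $n$. For this average (\ref{tail}) holds with $V(\xi)$
replaced by $\mu$. Let $k_{nm}(dt)$ be the probability that such a cluster lasts a time
$t$ and ends in the color $m$.

From now on matrix indices run over de Sitter colors, and
$\Gamma=\mathrm{diag}(\Gamma_n)$. The norm of a matrix is its largest absolute row sum,
and the norm of a vector is its largest absolute entry. The usual rate equation has the
matrix $L^0_{nm}=\gamma_{mn}-\Gamma_n\delta_{nm}$. Call a function $f$ of the state
{\it admissible} if $|f|\le V$ and $f$ vanishes on quiet terminal states.

\thm{1}{\it The equation
\be
L=\Gamma\Big(-1+\int k(dt)\,e^{-tL}\Big)
\label{L}
\ee
has a unique solution with $\|L\|\le\lambda\equiv3\rho$, and
\be
\sum_m|L_{nm}-L^0_{nm}|\le30\rho\,\Gamma_n .
\label{close}
\ee
For admissible $f$, let $y_n(t)=\E_nf(X_t)$, starting from the quiet color $n$. There is
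a vector $\beta(f)$, linear in $f$, such that for all $t\ge0$
\be
\|y(t)-e^{tL}\beta(f)\|\le36\rho\,e^{-\theta t}.
\label{rate}
\ee}

So a rate equation holds exactly, up to a transient that dies in a few Hubble times. The
constants do not depend on the number of vacua or on the collision rule. The method is
adapted from the theory of equations with small delays \cite{Driver}.

\pf Since $\lambda\le0.06$, convexity and (\ref{tail}) give
\be
\langle e^{\lambda B}-1\rangle_n\le\frac\lambda\theta(\mu-1)<25.2\rho,\qquad
\rho\,\Big\langle\int_0^Be^{\theta\tau+\lambda(B-\tau)}d\tau\Big\rangle_n
\le\frac{\rho\mu}{\theta-\lambda}<0.26 .
\label{two}
\ee
By the first bound, the right side of (\ref{L}) maps the ball $\|L\|\le\lambda$ into
itself. Its Lipschitz constant there is at most $\rho\max_n\langle Be^{\lambda B}\rangle_n$,
which is below $0.26$ by the second. This gives existence and uniqueness.

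Replacing $e^{-tL}$ by $1$ in (\ref{L}) changes row $n$ by at most $25.2\rho\Gamma_n$. A
cluster ends in the color of its first bubble unless another attempt arrives before that
bubble leaves, which has probability at most $\rho\,\E\ell$. This accounts for at most
$2\rho\,\E\ell\;\Gamma_n<4.8\rho\Gamma_n$ more, and (\ref{close}) follows.

The function $y$ is locally bounded, because $V(X_t)\le e^{\Lambda_t/2}$. Conditioning on
the first nucleation shows that it is locally Lipschitz, and that almost everywhere
\be
y'(t)=\Gamma\Big(-y(t)+\int_0^tk(dt')\,y(t-t')+b(t)\Big),\qquad
b_n(t)=\langle f(X_t);\,t<B\rangle_n .
\label{back}
\ee
Extend $y$ to $t<0$ as $e^{tL}y(0)$. The integral may then be run to infinity if $b$ is
replaced by
\[
\tilde b(t)=b(t)-\int_{t'>t}k(dt')\,e^{(t-t')L}y(0).
\]
By (\ref{tail}), $\|\tilde b(t)\|\le2\mu e^{-\theta t}$. Let $\zeta=y'-Ly$, which vanishes
for $t<0$. Variation of constants gives
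\[
y(t-t')=e^{-t'L}y(t)-\int_0^{t'}e^{(\tau-t')L}\zeta(t-\tau)\,d\tau .
\]
Insert this in (\ref{back}) and use (\ref{L}):
\[
\zeta(t)=\Gamma\tilde b(t)-\Gamma\int k(dt')\int_0^{t'}e^{(\tau-t')L}\zeta(t-\tau)\,d\tau .
\]
Let $M$ be the essential supremum of $e^{\theta t}\|\zeta(t)\|$ over a bounded interval
$[0,t_1]$. By (\ref{two}), $M\le2\mu\rho+0.26M$, so $M\le12\rho$ for every $t_1$. Now set
$\beta(f)=y(0)+\int_0^\infty e^{-tL}\zeta(t)\,dt$. Then
$y(t)-e^{tL}\beta(f)=-\int_t^\infty e^{(t-t')L}\zeta(t')\,dt'$, and
$12/(\theta-\lambda)<36$ gives (\ref{rate}). \done

The off-diagonal entries of $L$ need not be positive, so the existence of a dominant
eigenvector needs an argument. For $\re\sigma\le\theta$ define
\be
\hat k(\sigma)=\int k(dt)\,e^{\sigma t},\qquad D(\sigma)=\Gamma-\sigma-\Gamma\hat k(\sigma).
\ee
Equation (\ref{L}) gives the factorization
\be
D(\sigma)=-\big(1+G(\sigma)\big)(L+\sigma),\qquad
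G(\sigma)=\Gamma\int k(dt)\int_0^te^{\sigma\tau}e^{(\tau-t)L}d\tau ,
\label{fact}
\ee
and $\|G\|<0.26$ by (\ref{two}). Hence $D(\sigma)$ is singular exactly when $-\sigma$ is
an eigenvalue of $L$. The spectrum has the following features.

\begin{itemize}
\item {\it There is a real eigenvalue $-q$ with $0\le q<\Gamma_{\min}$,} the smallest of
the de Sitter decay rates. For real $\sigma$ the matrix $\Gamma\hat k(\sigma)-\Gamma$ is
irreducible, with nonnegative off-diagonal entries. By Perron--Frobenius its top
eigenvalue $\chi(\sigma)$ is continuous and nondecreasing, exceeds $-\Gamma_{\min}$, and
satisfies $\chi(0)\le0$. So $\chi(q)+q=0$ has a unique root in $[0,\Gamma_{\min})$. The
right and left null spaces of $D(q)$ are spanned by positive vectors $h$ and $\psi$. We
have $q>0$ exactly when some cluster can end in a terminal.

\item {\it It is dominant.} Suppose $D(\sigma)\phi=0$ with $\phi\neq0$ and $\re\sigma\le q$.
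Then $|\Gamma_n-\sigma||\phi_n|\le(\Gamma\hat k(q)|\phi|)_n$. Summing against $\psi$ gives
\[
\sum_n\psi_n|\Gamma_n-\sigma||\phi_n|\le\sum_n\psi_n(\Gamma_n-q)|\phi_n| ,
\]
which forces $\sigma=q$.

\item {\it It is simple.} If $(L+q)\phi=h$, then differentiating (\ref{fact}) gives
$D(q)\phi=D'(q)h$. This is impossible, since $\psi D(q)=0$ while
$\psi D'(q)h=-\psi h-\psi\Gamma\hat k'(q)h<0$.
\end{itemize}

Let $g>0$ be the gap between $-q$ and the real parts of the other eigenvalues, and fix
$0<\delta<g$. Note that $q+\delta\le0.06$. Below, $C$ and the constants in $O(\cdot)$
depend only on the landscape, the rule and $\delta$, unless I say otherwise. Theorem 1
now gives, uniformly over admissible $f$,
\be
e^{qt}\,\E_nf(X_t)=h_n\,\nu(f)+O(e^{-\delta t}).
\label{dom}
\ee
As a uniform limit of positive measures, $\nu$ is a positive measure on the states other
than the quiet terminal ones, and $\nu(V)<\infty$.

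Let $P_m$ be the weight that $\nu$ gives to the quiet color $m$. By (\ref{back}), the
matrix of probabilities to go from quiet $n$ to quiet $m$ in time $t$ has transform
$D(\sigma)^{-1}$, when integrated against $e^{\sigma t}$ with $\re\sigma<q$. Comparing the
pole at $q$ with (\ref{dom}) shows that $P\neq0$ and $PD(q)=0$. Thus $P$ is a positive
multiple of $\psi$, and
\be
(\Gamma_m-q)P_m=\sum_nP_n\Gamma_n\,\langle e^{qB};\ \text{the cluster ends in }m\rangle_n .
\label{eigen}
\ee
This is the exact equation for the dominant eigenvector. Since $D^{-1}$ also has a pole
with real part $q+g$, (\ref{dom}) is false for $\delta>g$.

Normalize $h$ so that $\nu(\text{alive})=1$, and set $h_n=0$ for terminal $n$. For any
starting state, restarting at the next quiet time and using (\ref{dom}) gives
\be
e^{qt}\Pr\nolimits_\xi(\text{alive at }t\mid B,X_B)\le Ce^{qB},\qquad
e^{qt}\Pr\nolimits_\xi(\text{alive at }t)\le CV(\xi).
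\label{surv}
\ee
(If $B>t$ the first bound is trivial.)

\section{The Argument for a Detectable Beginning}

The case for a beginning rests on the incompleteness theorem of \cite{BGV}; see
\cite{Kinney} for a recent discussion of its hypotheses. I do not dispute the theorem.
The question is whether the initial surface leaves a trace in late data, and I will be
generous about what counts as data.

Let $p=(u,x)$ and $0\le T\le u$. The {\it $T$-view} of $p$ consists of the colors at all
points in the future of $(u-T,x)$, together with the colors and exact nucleation points of
all bubbles whose walls enter that region. It is recorded in coordinates in which a
translation and a dilation have moved $p$ to $(0,0)$. The view contains $T$ e-folds of
the observer's history, a region far larger than her horizon, and the infinite future of
that region.

If the primordial bubbles are at $(z_i,x_i)$, let
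\be
\varepsilon(x)=\min\Big(1,\ \min_i\big|\,|x-x_i|-z_i\big|\Big).
\ee
This is the comoving distance from $x$ to the nearest primordial wall on the future
boundary, capped at $1$. It is positive for almost every $x$.

\thm{2}{\it There are probability distributions $Q_T$ on $T$-views, depending only on the
landscape and the rule, with the following property. For every beginning, every $x$ with
$\varepsilon(x)>0$, all $u\ge T\ge0$ and every set $E$ of views,
\be
\Big|\,e^{qu}\Pr(p\text{ alive, view}\in E)-A(x)\,Q_T(E)\Big|
\le C\,\varepsilon(x)^{-1/4}e^{-\delta(u-T)} .
\label{main}
\ee
The amplitude $A(x)\ge0$ depends on the beginning, but not on $u$, $T$ or $E$. It is
positive whenever the worldline $x$ would end in a de Sitter color if no further bubbles
nucleated.}

\pf Put $x=0$ and $s=u-T$. Let $B_0$ be the first quiet time $t\ge0$. Primordial bubbles
in the patch have $e^{v/2}\le\varepsilon^{-1/2}$. The sum of $e^{v/2}$ over attempts with
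$a<0$ has mean at most $\rho\mu\int_{-\infty}^0e^{a/2}da=2\rho\mu$. So by (\ref{tail}) and
Jensen's inequality,
\be
\E\,e^{\theta B_0}\le\varepsilon^{-1/2}+2\rho\mu,\qquad
\E\,e^{(q+\delta)B_0}\le2\,\varepsilon^{-0.075}.
\label{B0}
\ee
Define $A=\E[e^{qB_0}h_{X_{B_0}}]$. With positive probability no attempt arrives before
all primordial bubbles have left, which proves the last sentence of the theorem.

Everything that can affect the view lies in the patch or in the shell
$z\le|x|<z+e^{-s}$. Let $\Sh$ be the set of attempts in the shell, with their random
numbers. Add independent dummy attempts at $u<0$, so that the rescaled distribution of
$\Sh$ does not depend on $s$. The history of the patch is independent of $\Sh$. Define
\[
t_*=\min\Big(s,\ \min_{\Sh}a\Big).
\]
In rescaled coordinates, a point of the shell with $a<s-j$ has $z>(e^j-1)/2$. For $j\ge1$
the four-volume of such points is at most
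$\int_{(e^j-1)/2}^\infty4\pi(z+1)^2z^{-4}dz=O(e^{-j})$. Therefore
\be
\E\,e^{-\delta t_*}\le Ce^{-\delta s}.
\label{shell}
\ee

Suppose first that $e^{-s}<\varepsilon$, so that the shell holds no primordial bubble.
Consider the event $B_0\le t_*$. Then $t_*\ge0$, so there are no dummy attempts either.
Let $t'$ be $t_*$ if that time is quiet, and otherwise a quiet time just before the current
cluster. Every bubble in the patch or the shell is in the past or the future of $o(t')$.
By (\ref{local}), the view is then a function of $X_{t_*}$, of $\Sh$, and of the patch
attempts with $a>t_*$. By scale invariance this function makes no reference to the
beginning or to $u$. Use it to define, for every $\Sh$,
\[
f(\xi)=e^{q(u-t_*)}\Pr(p\text{ alive, view}\in E\mid X_{t_*}=\xi,\ \Sh).
\]
Whether $p$ is alive depends only on the patch, so by (\ref{surv}) $f/C$ is admissible.
Restart the process at $B_0$ and apply (\ref{dom}):
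\be
e^{qu}\Pr(p\text{ alive, view}\in E\mid B_0,X_{B_0},\Sh)
=e^{qB_0}\Big[h_{X_{B_0}}\nu(f)+O\big(e^{-\delta(t_*-B_0)}\big)\Big].
\label{cond}
\ee
On the event $B_0>t_*$ the same formula holds trivially. Indeed both main terms are
$O(e^{qB_0})$ by (\ref{surv}), and $e^{-\delta(t_*-B_0)}>1$.

Define $Q_T(E)$ to be the average of $\nu(f)$ over $\Sh$. It is a measure that depends on
neither $u$ nor the beginning. Average (\ref{cond}), using the independence of $\Sh$ and
the patch. The main term is $A\,Q_T(E)$. By (\ref{B0}) and (\ref{shell}) the error is at
most $C\varepsilon^{-0.075}e^{-\delta s}$.

If instead $e^{-s}\ge\varepsilon$, both terms on the left of (\ref{main}) are at most
$C\varepsilon^{-0.075}\le C\varepsilon^{-0.075-\delta}e^{-\delta s}$. This proves
(\ref{main}) in all cases.

Finally, (\ref{dom}) and (\ref{B0}) show directly that $e^{qu}\Pr(p\text{ alive})\to A$.
Comparing with (\ref{main}), $Q_T$ has total mass one. \done

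When $A(x)>0$, the amplitude cancels on conditioning:
\be
\sup_E\big|\Pr(\text{view}\in E\mid p\text{ alive})-Q_T(E)\big|
\le\frac{2C}{A(x)}\,\varepsilon(x)^{-1/4}e^{-\delta(u-T)} .
\label{tv}
\ee
The supremum runs over every conceivable test, so better instruments do not help. Nor
does $T$ have to stay fixed. The observer may hold a perfect record of almost the whole
history of her patch, provided that the omitted stretch $u-T$ is long. This is consistent
with the result of Roberts and Stanford \cite{RS} that a census of an entire late slice can
remember the initial state, because such a census corresponds to $T=u$.

A shorter view is part of a longer one, so the $Q_T$ are consistent. The future cones of
$(-T,0)$ exhaust the flat slicing. By Kolmogorov's extension theorem the $Q_T$ define one
distribution $Q$ of bubbles and colors on the whole flat slicing, seen from a living
observer at the origin. This is the past-eternal multiverse. It is still geodesically
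incomplete, but it has no initial time and no initial color.

\section{Broken Symmetry without Terminals}

The rate at which bubbles hit an observer depends on her velocity. This is the
persistence of memory of \cite{GGV}, found there in a model whose bubbles are terminal.
Susskind \cite{S2} argued that terminals are essential to the effect. His evidence was the
conformal symmetry of the tree model and of the model of \cite{FK}, and he noted that there
was no proof in a more general setting. In the continuum, terminals turn out not to be
needed.

\thm{3}{\it For every landscape and rule of Section 1, the distribution of colors in the
observer's future light cone under $Q$ fails to be invariant under boosts about her
position. If there are no terminals, bubbles enter the past of an observer of rapidity
$\varphi$ at the mean rate
\be
\bar\Gamma\cosh\varphi,\qquad \bar\Gamma=\sum_n\Gamma_n\,Q(\text{her color is }n)>0 .
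\label{dipole}
\ee}

\pf Compute $Q$ as a limit from a beginning with a de Sitter color and no primordial
bubbles. The past of a point at time $u$ has four-volume
$\frac{4\pi}3\int_0^u(1-e^{-t})^3dt$. So if $p'$ is in the future of $p$, the region
between their past light cones has volume at most $\frac{4\pi}3(u'-u)$, with equality in the
late-time limit, as in \cite{GGV}.

Let $p$ be the observer's position and $p'$ a point on a future light ray from $p$. Put
$d(p')=Q(c(p')\ne c(p))$. Boosts along the ray fix $p$ and carry any other point of the ray
to any other. Invariance would therefore make $d$ constant.

Attempts outside the past of $p$ are independent of whether $p$ is alive. Hence
$d(p')\le\rho(u'-u)$, which tends to zero as $p'\to p$. On the other hand $d(p')>0$ for
$p'$ inside the patch. By (\ref{dom}), the time $u-1$ is quiet with a given de Sitter color
$n$ with probability asymptotic to $AP_ne^{-q(u-1)}$. Given that, with a fixed positive
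probability the causal diamond from $o(u-1)$ to $p'$ contains exactly one attempt, which
succeeds and lies outside the past of $p$. Then $c(p)=n\ne c(p')$. So $d$ is not constant.

Without terminals every point is alive, and by Theorem 2 the mean density of nucleations
tends to $3\bar\Gamma/4\pi$. The number in a region of finite volume is bounded by a Poisson
variable, so means converge. The mean number of bubbles that enter the observer's past
between $p$ and a later point $p'$ is thus $\bar\Gamma(u'-u)$. Along her worldline, $u$
advances by $\cosh\varphi$ per unit proper time. \done

The light-ray argument, a form of Mautner's lemma \cite{Mautner}, does not depend on the
model. Take any random coloring of de Sitter space whose distribution is de Sitter
invariant, and for which $\Pr(c(p)\neq c(p'))\to0$ as $p'\to p$. That probability must vanish
for all null-separated pairs. Any two points are joined by a chain of null segments, so they
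almost surely have the same color. The tree escapes this conclusion because it has no
velocities. Theorem 3 is a statement of principle, and inflation inside our own bubble may
make the effect too small to measure \cite{FKNS}.

One might still hope that conformal symmetry survives on the future boundary, as it does in
\cite{FK}. In general it does not.

Take three colors, labeled by integers mod $3$, with all $\gamma_{mn}=\rho/2$. There are no
terminals, and detailed balance holds. Every attempt succeeds and makes an independent jump
of $\pm1$. Let
\be
c(p)=n_0+(\text{sum of the jumps in the past of }p)
+(\text{number of spacelike pairs of bubbles there}).
\ee
Without the last term this is the superposition rule of \cite{FK}, taken mod $3$. The last
term shifts the color by one unit in each collision. The rule satisfies (i)--(iii). It
involves only the causal order, so it is fully de Sitter invariant.

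Let $\omega=e^{2\pi i/3}$. By its uniqueness $L$ commutes with the cyclic shift of colors.
So $\phi_n=\omega^n$ is an eigenvector, with some eigenvalue $-\Delta$. The boundary field
$O(x)=\lim_{u\to\infty}e^{\Delta u}\omega^{c(u,x)}$, defined inside correlation functions, has
dimension $\Delta$.

\thm{4}{\it For small enough $\rho$, the dimension $\Delta$ is not real, and in the
past-eternal multiverse
\be
\E_Q\big[O(x)\overline{O(y)}\big]=\frac{C_0}{|x-y|^{2\re\Delta}},\qquad C_0\ne0 .
\label{corr}
\ee}

Conformal invariance requires the two-point function of scalars of different dimensions,
here $\Delta$ and $\bar\Delta$, to vanish. So it is broken.

\pf In this proof all constants are independent of $\rho$. Let $K$ be the number of bubbles in
a cluster and $S$ its number of spacelike pairs. Averaging over the jumps, $D(\Delta)\phi=0$
becomes
\be
\rho-\Delta=\rho\,\big\langle e^{\Delta B}(-\tfrac12)^K\omega^S\big\rangle .
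\ee
Suppose $\Delta$ were real, and take the imaginary part of the average. Clusters with $K=1$
contribute nothing. Those with $K=2$ contribute
$\frac{\sqrt3}8\langle e^{\Delta B};K=2,S=1\rangle$. This is at least a positive constant times
$\rho$, since spacelike pairs with $B\le1$ form a set of positive measure.

To have $K\ge3$, the second bubble must arrive within a time $\ell_1$ of the first, and the
third within $\ell_1+\ell_2$ of the second. So $\Pr(K\ge3)=O(\rho^2)$. Since
$4\lambda\le\theta$, H\"older's inequality and (\ref{tail}) bound the contribution of these
clusters by $O(\rho^{3/2})$. The imaginary part cannot vanish for small $\rho$, a
contradiction.

A color difference between two points involves only the bubbles in the past of just one of
them, and the bubbles in that past spacelike to these. Almost surely there are finitely many,
even with no initial surface. So under $Q$ color differences are given by the Poisson process
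on the whole flat slicing, and their distribution is invariant under translations, rotations
and dilations.

Write $|x-y|=2e^{-w}$. Let $B_x$ be the time that the worldline $x$ waits after $w$ until it is
quiet, and $n_x$ its color at that moment. Define $B_y$ and $n_y$ likewise. After these moments
the two patches evolve independently, because the future of $(w,x)$ does not meet the patch of
$y$, and vice versa. Apply Theorem 1 to $f=\omega^c$. By symmetry $\beta(f)=\beta_0\phi$, and
(\ref{rate}) at $t=0$ gives $|\beta_0-1|\le36\rho$. It follows that
\be
\lim_{u\to\infty}e^{2(u-w)\re\Delta}\,\E_Q\,\omega^{c(u,x)-c(u,y)}
=|\beta_0|^2\,\E\big[e^{\Delta B_x+\bar\Delta B_y}\,\omega^{n_x-n_y}\big].
\label{amp}
\ee
The limit is dominated by a constant times $e^{\lambda(B_x+B_y)}$. This has a bounded second
moment, because $\E e^{\theta B_x}\le1+2\rho\mu$ as in (\ref{B0}). The right side of
(\ref{amp}) is independent of $x$ and $y$ by symmetry, which gives the form (\ref{corr}).

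Remove from the two patches the futures of $(w,x)$ and $(w,y)$ and their common past. What
remains has a fixed finite volume. With probability $1-O(\rho)$ it contains no bubble, and then
$B_x=B_y=0$ and $n_x=n_y$. By Cauchy--Schwarz the right side of (\ref{amp}) is
$1+O(\rho^{1/2})$. Hence $C_0\ne0$. \done

I chose this rule for simplicity, and I do not claim that a realistic landscape follows it. It
shows that a covariant rule, detailed balance of the nucleation rates and the absence of
terminals are not enough to give a conformal fixed point. The weaker short-distance invariance
discussed in \cite{GV} is not affected, since a fixed conformal map acts on a very small region
as a similarity.

\section{The Global and Causal Patch Viewpoints}

Theorem 2 concerns an ensemble of multiverses, and the argument of \cite{S2} concerns mean
numbers. A global measure, however, counts observers in one multiverse. Fix a bounded open
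comoving region $\Omega$, a depth $T$ and a cutoff $u_0$. The living four-volume with view in
$E$ is
\be
\mathcal N(u_0;E)=\int_T^{u_0}du\,e^{(3-q)u}\,Y_u(E),\qquad
Y_u(E)=e^{qu}\int_\Omega d^3x\;\mathbf 1\big((u,x)\text{ alive, view}\in E\big).
\ee

\thm{5}{\it There is a random variable $W\ge0$, independent of the choice of $E$ and $T$, with
mean $\int_\Omega A(x)\,d^3x$, such that for each $E$, almost surely,
\be
e^{-(3-q)u_0}\,\mathcal N(u_0;E)\ \longrightarrow\ \frac{W}{3-q}\,Q_T(E).
\label{lln}
\ee}

The event $W>0$ has positive probability whenever $\int_\Omega A>0$. On that event the
frequency of $E$ tends to $Q_T(E)$. At leading order the beginning survives only in the
overall factor $W$, which cancels in every frequency. The proof is the second-moment method of
branching processes \cite{Harris}, with Theorem 2 supplying the input.

\pf Here constants may also depend on $T$, $\Omega$ and the beginning. Write $Y_u$ for $Y_u(E)$
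when $E$ contains all views. For $T\le u\le u'\le u+1$, write
\[
Y_u(E)-Q_T(E)\,Y_{u'}=\int_\Omega J(x)\,d^3x ,
\]
where $J$ is the corresponding combination of indicator functions.

Pairs with $|x-y|<4e^{-(u-T)}$ contribute $O(e^{(2q-3)u})$ to the second moment. For any other
pair put $w=\max(0,\log(4/|x-y|))$, so that $w\le u-T$. Condition on all attempts before the
time $w$. The later attempts that affect $J(x)$ lie within comoving distance $2e^{-w}$ of $x$.
So $J(x)$ and $J(y)$ are conditionally independent.

After rescaling by $e^w$, the finitely many earlier bubbles that can affect $J(x)$ constitute
a beginning. Let $\varepsilon_w(x)$ be its wall distance. Apply Theorem 2 to the two terms of
$J(x)$. The amplitudes cancel, leaving
\[
\big|\E[J(x)\mid\text{attempts before }w]\big|
\le C\,e^{(q+\delta)w}\,e^{-\delta u}\,\varepsilon_w(x)^{-1/4}.
\]
For $\eta\le1$, the probability that some attempt makes $\varepsilon_w(x)<\eta$ is at most
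\[
\frac{3\rho}{4\pi}\int_{e^{-w}}^\infty4\pi(2z)^2\cdot2\eta e^{-w}\,\frac{dz}{z^4}=24\rho\eta .
\]
Hence $\E\,\varepsilon_w(x)^{-1/2}\le C\varepsilon(x)^{-1/2}$, and
\[
|\E\,J(x)J(y)|\le Ce^{-2\delta u}\big(1+|x-y|^{-0.12}\big)
\big(\varepsilon(x)^{-1/2}+\varepsilon(y)^{-1/2}\big).
\]
This is integrable over $\Omega\times\Omega$. We conclude that
$\|Y_u(E)-Q_T(E)Y_{u'}\|_{L^2}\le Ce^{-\delta u}$.

Taking $E$ to be everything and summing over unit steps, $Y_u$ converges in $L^2$ to some $W$,
at this same rate. Its mean is $\int_\Omega A$ by Theorem 2. For general $E$ it follows that
$\|Y_u(E)-Q_T(E)W\|_{L^2}\le Ce^{-\delta u}$. Therefore
\[
\int_T^\infty e^{\delta u/2}\,|Y_u(E)-Q_T(E)W|\,du
\]
has finite mean, and is almost surely finite. Since $\delta/2<3-q$, this implies (\ref{lln}).
\done

The causal patch measure is the exception that \cite{S2} leaves aside. Theorem 2 locates the
dividing line, which is where the rate equation would lead one to expect it. Follow one
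worldline with $A(x)>0$, and weight its observations by $e^{\alpha u}$. Global counting has
$\alpha=3$, and counting within one patch has $\alpha=0$. By (\ref{main}) the expected total
weight diverges exactly when $\alpha\ge q$. In that case the ratios of expected weights tend to
$Q_T$. For $\alpha<q$ a finite fraction of the weight stays within a finite time of the
beginning. Since $q<\Gamma_{\min}$, a weighting as feeble as the decay rate of the
longest-lived vacuum already makes the past effectively eternal.

The global-local duality of Bousso and Yang \cite{BY} also survives collisions. Applying
(\ref{dom}) to the function $\xi\mapsto\E_\xi f(X_t)$ gives
\be
\int\nu(d\xi)\,\E_\xi f(X_t)=e^{-qt}\,\nu(f).
\ee
A patch started in the ensemble $\nu$ therefore reproduces the global statistics of its state
at all times. The required ensemble is not just a mixture of pure vacua. It includes patches
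with walls already in flight.

\section{Consequences for the Dominant Eigenvector Hypothesis}

Phenomenology based on the dominant eigenvector \cite{GSVW,Douglas,S2} assumes that the old
multiverse has an attractor, and that a rate equation describes it. In the present model both
assumptions are theorems, with collisions included. The attractor is $Q$, and the eigenvector
solves (\ref{eigen}).

By (\ref{close}), collisions change each row of the rate matrix by at most a fraction $30\rho$
of that vacuum's own total decay rate. Fast vacua elsewhere in the landscape therefore cannot
appreciably shorten the life of the master vacuum, the longest-lived one. The bound does not
protect an individual rate $\gamma_{mn}$ that is much smaller than $\rho\Gamma_n$. Collisions
may dominate such a channel and rearrange the small components of the eigenvector, in line with
Salem's findings \cite{Salem}. For those components one should use (\ref{eigen}).

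The model has limits. It is classical, and its landscape is finite. Nucleation is point-like,
even for upward transitions, and all walls are light-like, even after a collision.
Gravitational backreaction on the causal structure, including the geometry of crunches and
hats, is left out. The constant $C$ and the forgetting time $1/\delta$ may be enormous in a
realistic landscape, although neither matters once the global cutoff is removed.

Within these limits the dispute has a definite answer. The age of the multiverse and its initial
vacuum are lost to late observers, however good their instruments, as Susskind maintained. The
rest frame of the initial surface is never lost, as Garriga, Guth and Vilenkin found, and this
does not depend on terminals.

\end{document}
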